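\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\SLE}{\mathrm{SLE}_6}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}

\title{The intersection exponents of $n$ planar\\ Brownian paths: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lawler, Schramm and Werner that
$n\ge2$ independent planar Brownian paths avoid one another up to time $t$
with probability $t^{-(4n^2-1)/24+o(1)}$. The proof treats all $n$ at once
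and gives the probability up to multiplicative constants.

Each Brownian path is exchanged for a chordal $\SLE$ by means of the
Cardy--Smirnov formula. The exponent is then read off from one explicit
martingale, built from the Vandermonde determinant of $2n$ points on a circle.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper revisits the main theorem of \cite{LSW2}, in which Lawler, Schramm
and Werner confirmed the prediction of Duplantier and Kwon \cite{DK} for
mutually avoiding Brownian paths. We prove it in the following form.

\begin{theorem}\label{main}
Let $n\ge2$, let $B^1,\dots,B^n$ be independent planar Brownian motions with
distinct starting points, and put
\[
\zeta_n=\frac{4n^2-1}{24}.
\]
There is a constant $C$, depending on $n$ and on the starting points, such that
for all $t\ge1$,
\[
C^{-1}t^{-\zeta_n}\le
\Prob\bigl[B^i[0,t]\cap B^j[0,t]=\emptyset\ \text{ whenever } i\ne j\bigr]
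\le C\,t^{-\zeta_n}.
\]
\end{theorem}

Theorem 1.1 of \cite{LSW2} says that this probability is $t^{-\zeta_n+o(1)}$.
For $n=2$, the two-sided bound by $t^{-5/8}$ is obtained there by combining the
exponent with the estimates of \cite{Lcut}. The consequences for Brownian cut
points and for simple random walks follow from \cite{Lcut,Lwalk,LP} as in
\cite{LSW2}. That paper also computes exponents for packets of paths, such as
$\zeta(2,\lambda)$. These are not treated here.

The original proof estimates moments of the derivative of radial SLE through a
parabolic equation, converts them into moments of extremal distances, and
transfers these to Brownian excursions. The value of $\zeta_n$ then comes from
the cascade relations of \cite{LW1} and the half-plane exponents of \cite{LSW1}.
The transfer was later shortened by identifying the Brownian hull with an $\SLE$
hull; see \cite{W1} and the accounts in \cite{W2,Lbook}. This leads from the
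radial estimate directly to $\zeta_2$, but for general $n$ it still relies on
the cascade relations and the half-plane exponents. Another route goes through
conformal restriction measures and their construction from
$\mathrm{SLE}_{8/3}(\rho)$; see \cite{W3,Wu}.

The proof below uses no radial SLE, derivative exponents, extremal distance,
excursion measures, cascade relations, half-plane exponents or separation
lemmas, and it quotes no result of \cite{LSW2}. Besides the existence of the
curve and its Markov property, we need two textbook facts about a single chordal
$\SLE$: locality and the Cardy--Smirnov formula.

Here is the idea. After scaling, the Brownian paths start within distance $r$ of
the origin and are stopped on the unit circle. The probability that an $\SLE$
from the circle swallows $z$ before meeting an obstacle is harmonic in $z$. It
can therefore be compared with the probability that a Brownian path from $z$
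avoids the obstacle. Doing this for one path after another, we replace the $n$
Brownian paths by $n$ independent $\SLE$ curves growing inwards. Mark the $n$
tips, and one point of the circle in each of the $n$ gaps between the curves.
Let $f$ map the remaining domain onto the disk, fixing $0$, and let
$x_1,\dots,x_{2n}$ be the images of the marked points. Then
\begin{equation}\label{intro}
f'(0)^{((2n)^2-1)/12}\prod_{i<k}|x_i-x_k|^{1/3}
\end{equation}
is a martingale whichever curve is grown, and it vanishes when two curves meet.
Since $f'(0)$ is of order $1/r$ when the curves reach radius $r$, the exponent
in space is $(4n^2-1)/12=2\zeta_n$.

Several of these ideas come from earlier work. The martingale \eqref{intro}
appears in the closing remark of Schramm and Wilson \cite{SWi}, in connection
with percolation; see also Cardy \cite{Ca}. Its exponent is the $2n$-arm
exponent of percolation \cite{ADA,SWe}, whose agreement with $2\zeta_n$ is well
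known. Comparing two conformally invariant random sets by conditioning on what
they must avoid is the universality principle of Lawler and Werner \cite{LW2},
on which \cite{LSW2} and \cite{W1} also rest. The harmonic function is Smirnov's
\cite{Sm}, in the form given by Dub\'edat \cite{Du}. What we add is the use of
this function to exchange all $n$ paths, with their given starting points, and a
short iteration of H\"older's inequality that turns \eqref{intro} into a sharp
estimate.

Section \ref{S2} collects the facts about $\SLE$. Section \ref{S3} estimates the
probability that $n$ such curves cross an annulus disjointly, and Section
\ref{S4} transfers the estimate to Brownian motion.

\section{Preliminaries}\label{S2}

\subsection{Notation}

We write $\U$ for the open unit disk, $\U_r=r\U$, and $\HH$ for the upper
half-plane. The length of an arc $I\subset\partial\U$ is $|I|$. Throughout,
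\[
N=2n,\qquad \xi=\frac{N^2-1}{12}=2\zeta_n .
\]
The positive constants $c,C$ may change from line to line. They depend only on
$n$ unless we say otherwise. The \textbf{normalized map} of a simply connected
domain $D$ with $0\in D\subset\U$ is the conformal map $f$ from $D$ onto $\U$
with $f(0)=0$ and $f'(0)>0$. If $r=\dist(0,\partial D)$, then the Schwarz lemma
and Koebe's theorem give
\begin{equation}\label{koebe}
1/(4r)\le f'(0)\le 1/r .
\end{equation}
We also use Beurling's estimate: for any $x\in\partial D$, Brownian motion from
$0$ comes within distance $d$ of $x$ before leaving $D$ with probability at most
$C(d/r)^{1/2}$. See \cite[Chapter 3]{Lbook} for these facts.

\subsection{Properties of chordal $\SLE$}

Chordal $\SLE$ from $0$ to $\infty$ in $\HH$ is defined by
$\partial_tg_t(z)=2/(g_t(z)-W_t)$ and $g_0(z)=z$, where $W/\sqrt6$ is a standard
Brownian motion. It is generated by a continuous curve \cite{RS}. Curves are
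considered up to increasing time change.

Let $I\subset\partial\U$ be an open arc with distinct endpoints, and let
$w\in I$. By $\SLE(\U,I,w)$ we mean a chordal $\SLE$ curve $\gamma$ from $w$
towards an endpoint of $I$, run until the a.s.\ finite time $\tau$ at which it
first hits $\partial\U\setminus I$. For $t<\tau$, its \textbf{hull} $K_t$
consists of $\gamma[0,t]$ and all points of $\overline\U$ that $\gamma[0,t]$
separates from $\partial\U\setminus I$. The curve \textbf{swallows} $z$ if
$z\in K_t$ for some $t<\tau$. We define $\SLE(D,I,w)$ in other simply connected
domains by conformal mapping, $I$ being an arc of prime ends. The Markov property
says that after a stopping time $\sigma<\tau$, the curve continues as such a
process in $\U\setminus K_\sigma$, from the \textbf{tip} $\gamma(\sigma)$ until
it hits $\partial\U\setminus I$.

\medbreak\noindent
\textbf{Locality} (\cite[Section 2.2]{LSW1}, \cite[Section 6.3]{Lbook}).
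\emph{The law of $\SLE(\U,I,w)$ does not depend on the choice of endpoint. Let
$O\subset\U$ be a simply connected domain and $J\subset I$ an open arc containing
$w$, such that $O\cup J$ is relatively open in $\overline\U$. Then
$\SLE(\U,I,w)$, stopped when it leaves $O\cup J$, is $\SLE(O,J,w)$.}

\smallskip\noindent
In \cite{LSW1} the domain $O$ is cut out by a simple path. The general case
follows by exhausting $O$ with such domains.

\medbreak\noindent
\textbf{The Cardy--Smirnov formula} (\cite[Proposition 1 and Corollary 2]{Du}).
\emph{Let $\Phi$ map $D$ conformally onto an equilateral triangle, taking $w$ to
a vertex $v$ and the complement of $I$ to the opposite side $S$. Then the image
under $\Phi$ of $\SLE(D,I,w)$ ends at a uniform point of $S$, and for $z\in D$,}
\begin{equation}\label{smirnov}
\Prob\bigl[\SLE(D,I,w)\text{ swallows }z\bigr]
=\frac{\dist(\Phi(z),S)}{\dist(v,S)} .
\end{equation}
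Both assertions come from optional stopping for one bounded martingale, the image
of $z$ under the corresponding map of the slit domain. By the
Schwarz--Christoffel formula, the first says that for $a<0<b$ the endpoint of
$\SLE(\HH,(a,b),0)$ has density
\begin{equation}\label{cardy}
c\,|ab(b-a)|^{1/3}\,|x(x-a)(x-b)|^{-2/3},\qquad x\in\mathbb R\setminus(a,b),
\end{equation}
where $c$ is an absolute constant.

\medbreak
For $\SLE(\U,I,w)$, let $T$ be the smaller of $\tau$ and the time at which $0$ is
swallowed. If the curve has hit an endpoint of $I$, or has separated one from
$0$, then $T$ has occurred.

\begin{lemma}\label{escape}
Let $\ell\le\ell'$ be the lengths of the two components of $I\setminus\{w\}$. The
probability that $\SLE(\U,I,w)$ hits $\overline\U_{1/2}$ before time $T$ is at
most $C\ell^{1/3}(\ell')^{2/3}$.
\end{lemma}

\begin{proof}
Map $\U$ onto $\HH$ with $w\mapsto0$ and $0\mapsto3i$. The image of
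$\overline\U_{1/2}$ is disjoint from the half-disk $O=\HH\cap\U$. Let $(a,b)$ be
the largest subinterval of $(-1,1)$ that contains $0$ and lies in the image of
$I$. Then $\min(|a|,b)\le C\ell$ and $\max(|a|,b)\le C\ell'$. If the curve first
leaves $O\cup(a,b)$ at a point of $(-1,1)$, then it hits an endpoint of the image
of $I$ or separates one from $3i$. So our event requires that the curve leave
through the semicircle.

The map $z\mapsto z/(1+z^2)$ takes $O$ onto $\HH$ and the semicircle onto
$\{|x|\ge1/2\}$. It takes $a,b$ to points $a',b'\in[-1/2,1/2]$ with $|a'|\le|a|$
and $b'\le b$. By locality and \eqref{cardy}, the probability is at most
\[
C|a'b'(b'-a')|^{1/3}\int_{1/2}^\infty x^{-4/3}(x-1/2)^{-2/3}\,dx
\le C\ell^{1/3}(\ell')^{2/3}.\qedhere
\]
\end{proof}

\section{Annulus crossings by $n$ independent $\SLE$ curves}\label{S3}

\subsection{Statement}

Let $I_1,\dots,I_n$ be pairwise disjoint open arcs of $\partial\U$ in
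counterclockwise order, and let $w_j\in I_j$. We say that the arcs \textbf{cover}
if their closures cover $\partial\U$. Let $\gamma_1,\dots,\gamma_n$ be
independent, with $\gamma_j$ an $\SLE(\U,I_j,w_j)$ of lifetime $\tau_j$.

For $0<r\le1$, let $\sigma_j(r)$ be the first time at which the hull of
$\gamma_j$ meets $\overline\U_r$, or $\tau_j$ if there is no such time. Let
$\cF_r$ be generated by the curves stopped at these times, and set
\[
\cE_r=\bigl\{\sigma_j(r)<\tau_j\text{ for all $j$, and the hulls at these times
are disjoint}\bigr\}.
\]
Here and below, disjoint means pairwise disjoint. The events $\cE_r$ decrease as
$r$ decreases.

None of the stopped curves has entered $\U_r$, so each hull either contains
$\overline\U_r$ or misses $\U_r$. On $\cE_r$ the first possibility is excluded,
because the other hulls meet $\overline\U_r$. Thus on $\cE_r$ the complement of
the hulls in $\U$ is a simply connected domain whose boundary is at distance $r$
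from $0$. Let $f_r$ be its normalized map.

Let $a_j$ be the counterclockwise endpoint of $I_j$. The $n$ tips and the $n$
points $a_j$ are the \textbf{marked points}. They alternate along the boundary of
the domain. For $x_1,\dots,x_N\in\partial\U$, put
\[
V(x_1,\dots,x_N)=\prod_{i<k}\Bigl|\frac{x_i-x_k}{2}\Bigr|^{1/3}\in[0,1].
\]
On $\cE_r$, let $V_r$ be the value of $V$ at the images of the marked points
under $f_r$, and let $M(r)=f_r'(0)^\xi\,V_r$. Off $\cE_r$, set $V_r=M(r)=0$. Note
that $M(1)=V_1$ is deterministic and positive.

\begin{theorem}\label{cross}
{\rm(i)} For all $r\le1/2$,
\[
\Prob[\cE_r]\le C\,r^\xi\prod_{j=1}^n|I_j| .
\]
{\rm(ii)} If the arcs cover, there is $\eta>0$, depending on the arcs and on the
$w_j$, such that $\Prob[V_r\ge\eta]\ge\eta\,r^\xi$ for all $r\le1/2$.
\end{theorem}

We first show that $M(r)$ is a supermartingale as $r$ decreases, and a martingale
when the arcs cover. This controls $\E[V_r]$. We then remove the weight $V_r$.

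\subsection{The martingale}

We begin with a single curve. The calculation is a special case of one in
\cite{SWi}.

\begin{lemma}\label{one}
Let $x_1,\dots,x_N\in\partial\U$ be distinct and in cyclic order. Let $I$ be the
arc between $x_N$ and $x_2$ that contains $x_1$, and let $\gamma$ be
$\SLE(\U,I,x_1)$. For $t<T$, let $h_t$ be the normalized map of
$\U\setminus K_t$, and put
\[
M_t=h_t'(0)^\xi\;V\bigl(h_t(\gamma(t)),h_t(x_2),\dots,h_t(x_N)\bigr).
\]
If $\sigma$ is a stopping time such that $\gamma$ stays outside some fixed disk
$\U_{r_0}$ up to time $\sigma\wedge T$, then $\E[M_\sigma;\ \sigma<T]=M_0$.
\end{lemma}

\begin{proof}
Map $\U$ onto $\HH$ with $x_1\mapsto0$ and $x_N\mapsto\infty$, and let $z$ be the
image of $0$. Write $z_t=g_t(z)$ and $Y_t=\operatorname{Im}z_t$. In these
coordinates, $h_t$ is $g_t$ followed by $x\mapsto(x-z_t)/(x-\overline{z_t})$ and
a rotation. Hence $h_t'(0)$ is a constant multiple of $|g_t'(z)|/Y_t$. The
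M\"obius map sends two real points $x,x'$ to points at distance
\[
\frac{2|x-x'|\,Y_t}{|x-z_t|\,|x'-z_t|},
\]
which becomes $2Y_t/|x-z_t|$ when $x'=\infty$.

Let $p_1,\dots,p_{N-2}$ be the images of $x_2,\dots,x_{N-1}$, and give them
weights $\rho_i=2$. Give the points $p_{N-1}=z$ and $p_N=\overline z$ weights
$\rho_i=1-N$. Put $y_i=g_t(p_i)-W_t$. Multiplying the factors above, and using
$N(N-1)/6-\xi=(N-1)^2/12$ for the power of $Y_t$, we get
\[
M_t=\mathrm{const}\cdot\prod_i|y_i|^{\rho_i/6}\,
|g_t'(p_i)|^{\rho_i(\rho_i-2)/24}\;\prod_{i<k}|y_i-y_k|^{\rho_i\rho_k/12}.
\]
Since $dy_i=2\,dt/y_i-dW_t$ and $d\langle W\rangle_t=6\,dt$,
\begin{gather*}
d\log y_i=-\frac{dW_t}{y_i}-\frac{dt}{y_i^2},\qquad
d\log g_t'(p_i)=-\frac{2\,dt}{y_i^2},\\
d\log(y_i-y_k)=-\frac{2\,dt}{y_iy_k}.
\end{gather*}
The sum $X=\sum_i\rho_i/y_i$ is real, and adding up gives
\[
d\log M_t=-\tfrac16X\,dW_t-\tfrac1{12}X^2\,dt .
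\]
Thus $dM_t=-\frac16XM_t\,dW_t$, and $M$ is a local martingale on $[0,T)$. By
\eqref{koebe}, it is bounded by $r_0^{-\xi}$ before time $\sigma\wedge T$.

By optional stopping, it remains to show that $M_t\to0$ as $t\uparrow T$ on
$\{T\le\sigma\}$. The tip and $x_2,\dots,x_N$ cut the boundary of
$\U\setminus K_t$ into $N$ arcs. If $\gamma(T)\notin I$, then $\gamma[t,T]$
separates the two arcs adjacent to the tip from each other. Otherwise $0$ is
swallowed at time $T$, and $\gamma[t,T]$ separates $0$ from
$\partial\U\setminus I$. In both cases $\gamma[t,T]$ separates $0$ from one of
the $N$ arcs. Its diameter tends to $0$, so by Beurling's estimate the smallest
harmonic measure of these arcs, seen from $0$, tends to $0$. Hence the factor $V$
tends to $0$, while $h_t'(0)$ stays bounded.
\end{proof}

We return to the $n$ curves. Suppose that each has been stopped at a stopping
time before $\tau_j$, and that their hulls are disjoint and do not contain $0$.
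Let $f$ be the normalized map of the complement of the hulls. Independence, the
Markov property and locality give the following description.
\begin{itemize}
\item[$(*)$] Continue $\gamma_j$ until it hits another hull or
$\partial\U\setminus I_j$. Given the stopped curves, the image of this
continuation under $f$ is an initial piece of the process of Lemma \ref{one}.
Here $x_1,\dots,x_N$ are the images of the marked points, and $x_1$ is the image
of the $j$th tip. If the arcs cover, it is the whole of that process.
\end{itemize}

\begin{lemma}\label{many}
For $0<s<r\le1$ we have $\E[M(s)\mid\cF_r]\le M(r)$, with equality if the arcs
cover.
\end{lemma}

\begin{proof}
Off $\cE_r$ both sides vanish. On $\cE_r$, extend the curves in $n$ steps, step
$j$ taking $\gamma_j$ from time $\sigma_j(r)$ to time $\sigma_j(s)$. Say that
step $j$ fails if $\gamma_j$ hits $\partial\U\setminus I_j$, hits the current
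hull of another curve, or swallows $0$. Then $\cE_s$ holds exactly when no step
fails.

Follow the quantity $f'(0)^\xi V$ of the current configuration, setting it to $0$
after a failure. It starts at $M(r)$ and ends at $M(s)$. Suppose that the arcs
cover and that the steps before $j$ have succeeded. By $(*)$, step $j$ is
described by Lemma \ref{one}. The image curve stays outside the neighborhood
$f(\U_s)$ of $0$, and failure is the event $\{T\le\sigma\}$. Since the new
normalized map is $h_\sigma\circ f$, the lemma shows that the step preserves the
conditional mean of our quantity. If the arcs do not cover, $(*)$ shows that the
only change is that there are more ways to fail.
\end{proof}

\subsection{Crossing probabilities}

\begin{proof}[Proof of Theorem \ref{cross}]
Write $p(r)=\Prob[\cE_r]$ and $\Pi=\prod_j|I_j|$. On $\cE_{1/2}$, each curve hits
$\overline\U_{1/2}$ before its time $T$. Hence $p(1/2)\le C\Pi$, by Lemma
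\ref{escape} and independence. For $r\le1/2$, Lemma \ref{many} and \eqref{koebe}
now give
\begin{equation}\label{mean}
\E[V_r]\le(4r)^\xi\,\E[M(r)]\le(4r)^\xi\,\E[M(1/2)]\le C\,r^\xi\,\Pi .
\end{equation}

Next, a small value of $V_r$ makes it hard to go further. On $\cE_r$, the images
of the marked points cut $\partial\U$ into $N$ arcs. Let $\delta$ be the length
of the shortest, so that $V_r\ge(\delta/\pi)^{N(N-1)/6}$. One end of this arc is
the image of a tip, say that of $\gamma_j$. By the Schwarz lemma,
$f_r(\overline\U_{r/2})\subset\overline\U_{1/2}$. So for $\cE_{r/2}$ to hold, the
process in $(*)$ must hit $\overline\U_{1/2}$ before its time $T$. Lemma
\ref{escape} yields
\[
\Prob[\cE_{r/2}\mid\cF_r]\le C\delta^{1/3}\le C\,V_r^\alpha,\qquad
\alpha=\frac{2}{N(N-1)}\in(0,1).
\]
Take expectations. Since $V_r$ vanishes off $\cE_r$, H\"older's inequality and
\eqref{mean} give
\[
p(r/2)\le C\,\E[V_r]^\alpha\,p(r)^{1-\alpha}
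\le C\,(r^\xi\Pi)^\alpha\,p(r)^{1-\alpha}.
\]
Thus $q(r)=p(r)/(r^\xi\Pi)$ satisfies $q(r/2)\le C_1q(r)^{1-\alpha}$, with
$C_1=C_1(n)$. By induction,
\[
q(2^{-k})\le\max\{q(1/2),\,C_1^{1/\alpha}\}\le C\qquad(k\ge1).
\]
As $p$ is monotone, this proves (i).

If the arcs cover, then $\E[V_r]\ge r^\xi\,\E[M(r)]=r^\xi V_1$, by \eqref{koebe}
and Lemma \ref{many}. By (i),
\[
\Prob[V_r\ge\eta]\ge\E[V_r]-\eta\,p(r)\ge(V_1-C\eta)\,r^\xi ,
\]
and (ii) follows on taking $\eta$ small.
\end{proof}

\section{The universality argument}\label{S4}

Until Section \ref{time}, Brownian motions start in $\U$, are stopped on
$\partial\U$, and are identified with their traces.

\subsection{Exchanging one path}

Given an $\SLE(\U,I,w)$ and $z\in\U$, let $\Gamma(z)$ be the hull at the time
when $z$ is swallowed. Any event involving $\Gamma(z)$ is understood to require
that $z$ is swallowed.

An \textbf{obstacle} is a finite union of compact connected subsets of
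$\overline\U$, each of which meets $\partial\U$. For an arc $I$, let $I'$ be the
closed concentric arc of half its length. Let $Q(I)$ be the closed region bounded
by $I$ and the hyperbolic geodesic joining its endpoints.

\begin{lemma}\label{swap}
Let $F$ be an obstacle disjoint from $I$, and let $B$ be a Brownian motion
started at $z\in\U$. Then
\begin{equation}\label{swap1}
\Prob[\Gamma(z)\cap F=\emptyset]\le
\Prob[B\cap F=\emptyset,\ B\text{ ends in }I].
\end{equation}
If moreover $w$ is the midpoint of $I$ and $F\cap Q(I)=\emptyset$, then
\begin{equation}\label{swap2}
\Prob[B\cap F=\emptyset,\ B\text{ ends in }I']\le
C\,\Prob[\Gamma(z)\cap F=\emptyset],
\end{equation}
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $O$ be the component of $\U\setminus F$ adjacent to $I$. If $z\notin O$, all
these probabilities vanish, so let $z\in O$. The set
$F\cup(\partial\U\setminus I)$ is connected. Hence $O$ is simply connected, and
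the hull of the curve avoids $F$ for as long as the curve stays in $O\cup I$. By
locality,
\[
u(z):=\Prob[\Gamma(z)\cap F=\emptyset]
=\Prob\bigl[\SLE(O,I,w)\text{ swallows }z\bigr].
\]
By \eqref{smirnov}, $u$ is an affine function of $\Phi$, so it is harmonic in
$O$. It takes values in $[0,1]$, extends continuously to a positive function on
$I$, and tends to $0$ at $\partial O\setminus I$. If $e$ is the endpoint of $B$,
optional stopping gives
\begin{equation}\label{rep}
u(z)=\E\bigl[u(e);\ B\cap F=\emptyset,\ e\in I\bigr].
\end{equation}
This proves \eqref{swap1}.

For \eqref{swap2}, let $u_Q$ be the function \eqref{smirnov} for the interior of
$Q(I)$, with the same $I$ and $w$. This domain lies in $O$. By locality,
$u\ge u_Q$ in it, and by continuity the same holds on $I$. A M\"obius map takes
the interior of $Q(I)$ to $\HH\cap\U$, with $I$ going to $(-1,1)$, $w$ to $0$,
and $I'$ into $[-1/2,1/2]$. Hence $u_Q\ge c$ on $I'$, with $c$ absolute. Insert
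this into \eqref{rep}.
\end{proof}

Below, $B^1,\dots,B^n$ start at $z_1,\dots,z_n$ and are independent of the curves
$\gamma_j$. We write $\Gamma_j$ for the set $\Gamma(z_j)$ of the curve
$\gamma_j$.

\subsection{The upper bound}

\begin{proposition}\label{upper}
If $r\le1/2$ and $z_1,\dots,z_n\in\overline\U_r$, then
\[
\Prob[B^1,\dots,B^n\text{ are disjoint}]\le C\,r^\xi .
\]
\end{proposition}

\begin{proof}
For large $m$, cut $\partial\U$ into $m$ equal closed arcs. Each is of the form
$I'$ for an open arc $I$ of length $4\pi/m$. Choose $n$ of these open arcs,
$I_1,\dots,I_n$, such that the sets $Q_j=Q(I_j)$ are disjoint, and let $w_j$ be
their midpoints. Consider the event
\[
G(I_1,\dots,I_n)=\{B^j\text{ ends in }I_j'\text{ for all $j$, and the sets }
B^j\cup Q_j\text{ are disjoint}\}.
\]
For $j=1,\dots,n$ in turn, we replace $B^j$ by $\Gamma_j$ in this event and drop
the condition on the endpoint of $B^j$. At step $j$, condition on the other $n-1$
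paths, and let $F$ be the union of their sets $\Gamma_k\cup Q_k$ ($k<j$) and
$B^k\cup Q_k$ ($k>j$). This is an obstacle. The conditions not involving $B^j$
include $F\cap Q_j=\emptyset$, and the remaining conditions are those on the left
of \eqref{swap2}. So each step costs at most a constant factor.

If the $\Gamma_j$ are disjoint, then $\cE_r$ holds, since
$z_j\in\Gamma_j\cap\overline\U_r$. By Theorem \ref{cross}(i),
\[
\Prob[G(I_1,\dots,I_n)]\le C\,\Prob[\cE_r]\le C\,r^\xi m^{-n}.
\]
There are at most $m^n$ choices of the arcs. The union $G_m$ of these events
therefore has probability at most $Cr^\xi$.

If the compact sets $B^j$ are disjoint, then they are at positive distance from
each other. Since the $Q_j$ have diameter $O(1/m)$, the event $G_m$ then holds for
all large $m$. Fatou's lemma completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{lower}
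Let $b_1,\dots,b_n\in\U_{1/2}$ be distinct. There is $c>0$, depending on these
points, such that if $r\le1/2$ and $z_j=rb_j$, then
\[
\Prob[B^1,\dots,B^n\text{ are disjoint}]\ge c\,r^\xi .
\]
\end{proposition}

\begin{proof}
Fix covering arcs $I_j$ and points $w_j\in I_j$. Replace $\Gamma_j$ by a Brownian
path $B^j$ ending in $I_j$, for one $j$ after another. Each time, apply
\eqref{swap1} with $F$ the union of the other $n-1$ sets, which is an obstacle
disjoint from $I_j$. We obtain
\[
\Prob[B^1,\dots,B^n\text{ are disjoint}]\ge
\Prob[\Gamma_1,\dots,\Gamma_n\text{ are disjoint}].
\]
By Theorem \ref{cross}(ii), it suffices to show that on $\{V_r\ge\eta\}$, the
conditional probability given $\cF_r$ that the $\Gamma_j$ are disjoint is bounded
below, uniformly in $r$.

On this event, the images under $f_r$ of the marked points are at mutual
distances at least $2\eta^3$. The map $b\mapsto f_r(rb)$ is univalent from $\U$
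into $\U$, fixes $0$, and has derivative at least $1/4$ there. Such maps form a
compact family. So the points $f_r(z_j)$ lie in $\overline\U_{1/2}$, at mutual
distances bounded below. Thus the images of the marked points and of the $z_j$
range over a compact set of configurations of distinct points, and this set does
not depend on $r$.

Consider one such configuration, and let $v_j$ be the image of the $j$th tip.
Join $v_j$ to $f_r(z_j)$ by disjoint simple paths through $\U$. Thicken these to
Jordan domains $O_j\subset\U$ with disjoint closures, such that $f_r(z_j)\in O_j$
and $\overline O_j$ meets $\partial\U$ in the closure of a short open arc $J_j$
around $v_j$. We take this closure to contain no image of another marked point.

By $(*)$ and locality, the images of the continuations of the curves, stopped on
leaving $O_j\cup J_j$, are conditionally independent $\SLE(O_j,J_j,v_j)$
processes. By \eqref{smirnov}, the $j$th one swallows $f_r(z_j)$ with a
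probability that is positive and continuous in $v_j$ and $f_r(z_j)$. If all of
them do so, then the $\Gamma_j$ are disjoint. Indeed, $\Gamma_j$ then lies in the
union of $I_j$, $f_r^{-1}(O_j)$ and the hull of $\gamma_j$ at time $\sigma_j(r)$.

The same domains $O_j$ serve for all nearby configurations. By compactness, the
conditional probability is bounded below.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{time}

It remains to pass from exit times to deterministic times, which is routine
(compare \cite{Lcut}). The Brownian motions now run forever, and constants may
depend on their starting points $b_j$. Let $\cA_t$ be the event in the theorem.
As $\Prob[\cA_t]$ is monotone, it is enough to treat large $t$. After a
translation and a scaling, we may assume that $0<|b_j|<1/2$ for all $j$.

Let $S_j(R)=\inf\{t\ge0:|B^j(t)|\ge R\}$, and let $\cD_R$ be the event that the
sets $B^j[0,S_j(R)]$ are disjoint. Propositions \ref{upper} and \ref{lower},
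with $r=1/R$, give
\begin{equation}\label{space}
c\,R^{-\xi}\le\Prob[\cD_R]\le C\,R^{-\xi}\qquad(R\ge2).
\end{equation}
The upper bound extends trivially to all $R>0$. Put
$\Delta_j(R)=S_j(2R)-S_j(R)$. The strong Markov property and the standard bounds
on Brownian exit times give, for all $s>0$,
\begin{align}
\Prob[\cD_R,\ \Delta_j(R)>sR^2]&\le Ce^{-cs}\,\Prob[\cD_R]&&(R>0),\label{slow}\\
\Prob[\cD_R,\ \Delta_j(R)<sR^2]&\le Cs\,\Prob[\cD_R]&&(R\ge1).\label{fast}
\end{align}

For the upper bound, put $R_k=2^{-k}\sqrt t$. Let $k\ge0$ be the least integer
such that $S_j(R_k)\le2^{-k}t$ for all $j$. It exists because $S_j(R)=0$ for
small $R$. On $\cA_t$, the event $\cD_{R_k}$ holds. If $k\ge1$, minimality also
gives some $j$ with $\Delta_j(R_k)>2^{-k}t=2^kR_k^2$. By \eqref{space} and
\eqref{slow},
\[
\Prob[\cA_t]\le C\sum_{k\ge0}R_k^{-\xi}\exp(-c2^k)\le C\,t^{-\xi/2}.
\]

For the lower bound, put $R=\sqrt{t/s}$ with $s\in(0,1)$. If $\cD_{2R}$ holds and
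$\cA_t$ fails, then $\cD_R$ holds and $\Delta_j(R)\le S_j(2R)<t=sR^2$ for some
$j$. By \eqref{space} and \eqref{fast},
\[
\Prob[\cA_t]\ge\Prob[\cD_{2R}]-Cs\,\Prob[\cD_R]\ge(c-Cs)R^{-\xi}.
\]
Fixing $s$ small enough gives $\Prob[\cA_t]\ge c\,t^{-\xi/2}$. Since
$\xi/2=\zeta_n$, the theorem is proved. \qed

\end{document}
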